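\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{ex}[tw]{Example}

\title{Discrete Reifenberg theorem via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the discrete Reifenberg theorem of Naber and Valtorta, in the stronger form due to Mi\'skiewicz. The mass bound comes from the second derivative test at a maximum point of a weighted Gaussian density. The proof uses no approximating surfaces and no induction on scales.
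\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Reifenberg-type theorems}

A theorem of Reifenberg type draws a global conclusion from flatness at all locations and scales. In the original one \cite{Re60}, a closed set is close to a $k$-plane in every ball, and the conclusion is a bi-H\"older parametrization. Here flatness is understood in an integral sense, and the conclusion is a bound on the mass.

Let $1 \le k < n$ be integers and let $2 \le q < \infty$. The Jones numbers of a Borel measure $\mu$ on $\R^n$ are
\begin{equation}
\label{eq:beta}
\beta_q(x,r) = \inf_{V} \left( r^{-(k+q)} \int_{\B_r(x)} d^q(z,V) \dd\mu(z) \right)^{1/q},
\end{equation}
where $V$ runs over affine $k$-planes. They are summed over scales in the square function
\begin{equation}
\label{eq:Jones}
J_q(x,r) = \int_0^r \beta_q^2(x,s) \frac{\dd s}{s}, \qquad 0 < r \le \infty.
\end{equation}

Bounds on such square functions lead to bi-Lipschitz parametrizations \cite{DaTo12} and to rectifiability \cite{AzTo15}. In their work on singular sets of harmonic maps, Naber and Valtorta \cite[Th.~3.4]{NaVa17} showed that a collection of disjoint balls obeys a $k$-dimensional packing bound if the averages of $J_2$ are small. Mi\'skiewicz \cite{Mi18} removed the smallness assumption and allowed all $q \ge 2$. Independently, Edelen, Naber and Valtorta \cite{ENV25} treated general measures for $q=2$, with a hypothesis at a single scale. Further proofs are given in \cite{ENV19}, which covers Hilbert and Banach spaces, and in Naber's lecture notes \cite{Na18}.

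These proofs of the mass bound share a common core. One compares the best planes of neighbouring balls, glues the planes into a sequence of surfaces, and controls the area by a quadratic bi-Lipschitz estimate. The balls on which this fails are organized by a stopping-time covering. The proof below needs none of these steps.

\subsection*{Basic notation}

Balls $\B_r(x)$ are open, and $\B_r = \B_r(0)$. We write $\omega_k$ for the volume of the unit ball in $\R^k$. A collection $\sS = \{\B_{r_j}(x_j)\}$ of disjoint balls has the \emph{associated measure}
\[
\mu = \sum_j \omega_k r_j^k \delta_{x_j}.
\]
The letter $C$ stands for constants that may change from line to line. Unless stated otherwise, they depend only on $n$.

\subsection*{Statement of the main results}

Our aim is the following result, which is \cite[Th.~1.1]{Mi18}.

\begin{tw}[discrete Reifenberg]
\label{th:main}
Let $\mu$ be associated with a collection of disjoint balls contained in $\B_2$, and let $2 \le q < \infty$. If
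\begin{equation}
\label{eq:flatness}
r^{-k} \int_{\B_r(x)} J_q(y,r) \dd\mu(y) \le J \qquad \text{whenever } \B_r(x) \subseteq \B_2,
\end{equation}
then
\begin{equation}
\label{eq:bound}
\mu(\B_1) \le C(n) \max\left(1, J^{\frac{q}{q+2}}\right).
\end{equation}
\end{tw}

We use \eqref{eq:flatness} only for the ball $\B_2$ itself, and our constant does not depend on $q$. The theorem follows in two lines from an inequality that has no flatness hypothesis.

\begin{tw}
\label{th:exp}
There is $C_0 = C_0(n)$ such that, for every measure $\mu$ associated with a collection of disjoint balls contained in $\B_2$, every $2 \le q < \infty$ and every $N \ge 1$,
\begin{equation}
\label{eq:exp}
\int \exp\left( -C_0 N^{-2/q} J_q(x,2) \right) \dd\mu(x) \le C_0 N.
\end{equation}
\end{tw}

For $q=2$ this is essentially a reformulation of a weak-type estimate from \cite{ENV25,ENV19}, so the contribution of this paper is the proof. Section~\ref{ch:extensions} shows that the same argument handles non-discrete measures and weaker hypotheses.

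\subsection*{Outline of the proof of Theorem \ref{th:main}}

We damp $\mu$ by a weight $w(x,r)$, which is roughly $e^{-\lambda J_q(x,r)}$, and maximize the Gaussian density
\[
r^{-k} \int w(x,r)\, e^{-|x-y|^2/2r^2} \dd\mu(x)
\]
over all centers $y$ and scales $r$. An atom is left out when $y$ lies deep inside its ball and $r$ is much smaller than its radius. If the maximum $M$ is large, no atom is left out near the maximum point, and three facts are available there.
\begin{itemize}
\item Maximality in $y$ bounds the variance of the Gaussian-weighted measure by $1$ in each direction (see \eqref{eq:space}).
\item Criticality in $r$ says that the total variance exceeds $k$ by $\lambda$ times an average of $\beta_q^2$ (see \eqref{eq:scale}).
\item By the first fact, any excess over $k$ comes from a $(k+1)$-st direction. It is therefore at most $CM^{-2/q}$ times the same average (see \eqref{eq:covariance}).
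\end{itemize}
Hence $\lambda \le CM^{-2/q}$, which is the desired bound on $M$.

Several ingredients have a history. Gaussian densities come from Huisken's monotonicity formula \cite{Hu90}. Their supremum over centers and scales is the entropy of Colding and Minicozzi \cite{CoMi12}, who also studied the variations in center and scale. The link between $\beta_2$ and covariance eigenvalues is used in \cite{NaVa17}. Squared volumes of simplices were compared with least squares errors by Lerman and Whitehouse \cite{LeWh11}. Exponentials of square functions appear in the work of Bishop and Jones \cite{BiJo94} and of Lerman \cite{Le03}. No result from these papers is needed below, and we are not aware of an earlier proof of a Reifenberg-type mass bound by a maximum principle.

\section{Examples}

The first example is the model for the argument. It also settles a degenerate case of Theorem~\ref{th:exp}.

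\begin{ex}[flat collections]
\label{ex:flat}
Suppose that the balls of $\sS$ are contained in $\B_2$ and centered on a $k$-plane $V$. They cut out disjoint discs in $V \cap \B_2$, so $\mu(\B_2) \le 2^k \omega_k$.
\end{ex}

This area count does not survive bending the plane, but the following observation does. For a finite measure carried by $V$, the function $g(y,r) = r^{-k} \int e^{-|x-y|^2/2r^2} \dd\mu(x)$ solves $\partial_r g = r \Delta_V g$ for $y \in V$. Thus $\partial_r g \le 0$ wherever $g(\cdot,r)$ is maximal, and large density at one scale forces large density at all smaller scales. The weight $w$ is designed to preserve this property, at high densities, for measures that are not flat.

The second example shows that the exponent in \eqref{eq:bound} cannot be lowered.

\begin{ex}[lattice]
\label{ex:lattice}
For small $\varepsilon$, take the balls of radius $\varepsilon/2$ centered at the points $z \in \varepsilon\mathbb{Z}^n \cap \B_1$, and put $\theta = \varepsilon^{k-n}$. Then $\mu(\B_1) \ge \theta/C$, and $\mu(\B_s(x)) \le C\theta s^n$ for $s \ge \varepsilon$. At a center $z$, the number $\beta_q^q(z,s)$ vanishes for $s \le \varepsilon$ and is at most $C\theta s^{n-k}$ otherwise. Hence \eqref{eq:flatness} holds with $J = C(n,q)\, \theta^{(q+2)/q}$, and $\theta \to \infty$ as $\varepsilon \to 0$.
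\end{ex}

\section{Technical constructions}

\subsection*{Properties of $\beta$ numbers}

Two properties are immediate from \eqref{eq:beta}. The numbers $\beta_q$ are monotone in $\mu$. They are also scale invariant: the number $\beta_q(x,s)$ of the measure $E \mapsto t^{-k}\mu(y+tE)$ equals the number $\beta_q(y+tx,ts)$ of $\mu$.

Suppose next that $\mu$ is carried by a set of diameter less than $1$, and that $x$ belongs to this set. For $s \ge 1$ we have $\beta_q^2(x,s) = s^{-p}\beta_q^2(x,1)$ with $p = 2+2k/q$. Since $\int_2^\infty s^{-p-1} \dd s \le \int_1^2 s^{-p-1} \dd s$, it follows that
\begin{equation}
\label{eq:large-scales}
J_q(x,\infty) \le 2 J_q(x,2).
\end{equation}

We will work with the smoothed numbers
\[
b(x) = \int_0^\infty \beta_q^2(x,s)\, e^{-s} \dd s .
\]
Let $\mu$ be finite with bounded support. By compactness the infimum in \eqref{eq:beta} is attained, so $b > 0$ everywhere unless $\mu$ is carried by a $k$-plane.

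To pass from Gaussians to balls we use the identity
\begin{equation}
\label{eq:layer}
e^{-t^2/2} = \int_t^\infty s e^{-s^2/2} \dd s .
\end{equation}

\subsection*{Estimate of the variance via $\beta_q$}

The next lemma is the only place where planes enter. Its $\beta_q$ numbers are those of $\mu$.

\begin{lem}
\label{lem:covariance}
Let $\mu$ be a finite measure with bounded support, let $M>0$ and $K \ge 1$, and let $\sigma \le \mu/M$ be a measure such that
\begin{equation}
\label{eq:growth}
\sigma(\B_s) \le K(1+s)^n \qquad \text{for all } s>0.
\end{equation}
Assume that $\nu = e^{-|x|^2/2}\sigma$ is a probability measure satisfying
\begin{equation}
\label{eq:space}
\int x \dd\nu = 0, \qquad \int x \otimes x \dd\nu \le \operatorname{Id}.
\end{equation}
Then, for some $C_1 = C_1(n,K) > 0$,
\begin{equation}
\label{eq:covariance}
\int |x|^2 \dd\nu - k \le C_1 M^{-2/q} \int b \dd\nu .
\end{equation}
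\end{lem}

\begin{proof}
Here $C$ may depend on $n$ and $K$. Rotate the coordinates so that $\int x \otimes x \dd\nu$ is diagonal, with entries $1 \ge a_1 \ge \dots \ge a_n \ge 0$. We may assume that $\sum a_i > k$. Then $k < k-1+na_k$, so $a_k > 1/n$ and
\begin{equation}
\label{eq:product}
\int |x|^2 \dd\nu - k = \sum_{i=1}^n a_i - k \le n a_{k+1} \le n^{k+1} a_1 \cdots a_{k+1}.
\end{equation}

We first express this product as a determinant and localize it to balls. For $z = (z^1,\dots,z^n)$ put $\xi(z) = (1,z^1,\dots,z^{k+1}) \in \R^{k+2}$, and for a measure $\tau$ put $G(\tau) = \int \xi \otimes \xi \dd\tau$. As $\nu$ has mass one and mean zero, $\det G(\nu) = a_1 \cdots a_{k+1}$. The Cauchy--Binet formula, in its integral form, reads
\[
\det G(\tau) = \frac{1}{(k+2)!} \int \det\bigl(\xi(z_0),\dots,\xi(z_{k+1})\bigr)^2 \dd\tau(z_0) \cdots \dd\tau(z_{k+1}).
\]
By \eqref{eq:layer},
\[
\prod_i e^{-|z_i|^2/2} \le e^{-\max_i |z_i|^2/2} = \int_0^\infty \mathbf{1}_{\{z_0,\dots,z_{k+1} \in \B_s\}}\, s e^{-s^2/2} \dd s .
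\]
Write $G_s = G(\sigma \llcorner \B_s)$. Applying the formula to $\nu$ and to $\sigma \llcorner \B_s$, we obtain
\begin{equation}
\label{eq:localized}
a_1 \cdots a_{k+1} \le \int_0^\infty \det G_s \cdot s e^{-s^2/2} \dd s .
\end{equation}

The matrix $G_s$ is positive semidefinite, so each of its eigenvalues is at most $\tr G_s \le K(1+s)^{n+2}$. To bound the smallest one, take any $k$-plane $V$ and a point $z_* \in V$. The span of the first $k+1$ coordinate vectors contains a unit vector $\eta$ orthogonal to $V$. The vector $v = (-\eta \cdot z_*, \eta^1,\dots,\eta^{k+1})$ satisfies $|v| \ge 1$ and
\[
|v \cdot \xi(z)| = |\eta \cdot (z-z_*)| \le d(z,V).
\]
By H\"older's inequality and $\sigma \le \mu/M$, the smallest eigenvalue is thus at most
\[
v \cdot G_s v \le \int_{\B_s} d^2(z,V) \dd\sigma \le \sigma(\B_s)^{1-2/q} \left( \frac{1}{M} \int_{\B_s} d^q(z,V) \dd\mu \right)^{2/q}.
\]
Now let $|x| \le \sqrt{2n}$. We enlarge $\B_s$ to $\B_{s+|x|}(x)$ in the last integral, take the infimum over $V$, and multiply the bounds for all the eigenvalues. This gives
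\[
\det G_s \le C (1+s)^{m} M^{-2/q} \beta_q^2(x,s+|x|),
\]
where $m = (n+2)(k+1)+n+k+2$. Since $(1+s)^m s e^{-s^2/2} \le C e^{-(s+|x|)}$, inequality \eqref{eq:localized} yields
\[
a_1 \cdots a_{k+1} \le C M^{-2/q}\, b(x) \qquad \text{whenever } |x| \le \sqrt{2n}.
\]
Finally, $\int |x|^2 \dd\nu \le n$, so the set of such $x$ has $\nu$-measure at least $1/2$. Integrating over this set and using \eqref{eq:product}, we arrive at \eqref{eq:covariance}.
\end{proof}

\section{Proof of the main theorem}

\subsection*{The weighted density}

Choose $K_0(n) \ge 1$ so that every ball $\B_s$ can be covered by at most $K_0(1+s)^n$ unit balls, and set $K = 2K_0 + 3^n\omega_k$. Then choose $L(n) \ge 1$ such that
\begin{equation}
\label{eq:L}
\int_{L/2}^\infty K(1+s)^n s e^{-s^2/2} \dd s \le \frac12 .
\end{equation}
Given $N \ge 1$, put $\lambda = C_1 N^{-2/q}$, where $C_1 = C_1(n,K)$ comes from Lemma~\ref{lem:covariance}.

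Let $\mu$ be associated with a finite collection of disjoint balls $\B_{r_j}(x_j)$ in $\R^n$. Define the weight
\[
w(x,r) = \exp\left( -\lambda \int_0^\infty \beta_q^2(x,s)\, e^{-s/r} \frac{\dd s}{s} \right).
\]
The function $\beta_q(x_j,\cdot)$ is bounded and vanishes on $(0,r_j]$. Hence $w(x_j,\cdot)$ is smooth and positive, and
\begin{equation}
\label{eq:weight}
e^{-\lambda J_q(x_j,\infty)} \le w(x_j,r) \le 1, \qquad \partial_r w(x_j,1) = -\lambda\, b(x_j)\, w(x_j,1).
\end{equation}

Call the index $j$ \emph{visible} from $(y,r) \in \R^n \times (0,\infty)$ if
\[
r_j \le \max(Lr,\, 2|x_j-y|),
\]
and define
\[
u(y,r) = r^{-k} \sum_{j \text{ visible from } (y,r)} \omega_k r_j^k\, w(x_j,r)\, e^{-|x_j-y|^2/2r^2}.
\]

\begin{stw}[maximum principle]
\label{prop:max}
If the centers $x_j$ do not all lie in one $k$-plane, then $u \le \max(N, 2\omega_k L^k)$ everywhere.
\end{stw}

The proof takes up the next three subsections.

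\subsection*{The maximum point}

Visibility is a closed condition, so $u$ is upper semicontinuous. For $r < r_j/L$, the $j$-th term is either absent or at most $\omega_k (r_j/r)^k e^{-r_j^2/8r^2}$. Therefore $u \to 0$ as $r \to 0$, uniformly in $y$. Clearly the same is true as $r \to \infty$, and $u \to 0$ as $|y| \to \infty$ with $r$ in a compact subset of $(0,\infty)$. It follows that $u$ attains its maximum $M$. We may assume that $M \ge 1$.

The definition of $u$ is invariant under translating and rescaling the collection, so we may also assume that $M = u(0,1)$. Put
\[
\sigma = \frac1M \sum_{j \text{ visible from } (0,1)} \omega_k r_j^k\, w(x_j,1)\, \delta_{x_j}, \qquad \nu = e^{-|x|^2/2} \sigma .
\]
Then $\sigma \le \mu/M$, and $\nu$ is a probability measure.

We claim that $\sigma$ satisfies \eqref{eq:growth}. Indices with $r_j \le L$ are visible from every point $(z,1)$. Their contribution to $\sigma(\B_1(z))$ is thus at most $e^{1/2} u(z,1)/M \le 2$, and their contribution to $\sigma(\B_s)$ is at most $2K_0(1+s)^n$. Any other index contributing to $\sigma(\B_s)$ has $1 \le r_j \le 2|x_j| < 2s$. The corresponding balls are disjoint and lie in $\B_{3s}$, so for these indices
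\[
\sum r_j^k \le \sum r_j^n \le (3s)^n .
\]
As $M \ge 1$, the claim follows.

\subsection*{First case: the point lies deep inside a large ball}

Suppose that $r_i \ge \max(L, 2|x_i|)$ for some $i$. Then $\B_{L/2} \subseteq \B_{r_i}(x_i)$, so no center other than $x_i$ can lie in $\B_{L/2}$. On the other hand, \eqref{eq:layer}, \eqref{eq:growth} and \eqref{eq:L} give
\[
\nu(\R^n \setminus \B_{L/2}) \le \int_{L/2}^\infty \sigma(\B_s)\, s e^{-s^2/2} \dd s \le \frac12 .
\]
Hence $x_i \in \B_{L/2}$ and $\nu(\{x_i\}) \ge 1/2$. In particular $i$ is visible from $(0,1)$, which forces $r_i \le L$. We conclude that $1/2 \le \omega_k L^k/M$, that is, $M \le 2\omega_k L^k$.

\subsection*{Second case: the derivative test}

Otherwise $r_j < \max(L, 2|x_j|)$ for all $j$. Then every index is visible from all points near $(0,1)$, and at these points
\begin{equation}
\label{eq:u}
u(y,r) = r^{-k} \int w(x,r)\, e^{-|x-y|^2/2r^2} \dd\mu(x).
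\end{equation}
Differentiating at $(0,1)$ and using \eqref{eq:weight}, we find
\[
\frac{\nabla_y u}{M} = \int x \dd\nu, \qquad
\frac{\nabla_y^2 u}{M} = \int x \otimes x \dd\nu - \operatorname{Id}, \qquad
\frac{\partial_r u}{M} = \int \bigl(|x|^2 - k - \lambda b\bigr) \dd\nu .
\]
Since $(0,1)$ is a maximum point, the first two identities give \eqref{eq:space}, and the third gives
\begin{equation}
\label{eq:scale}
\int |x|^2 \dd\nu - k = \lambda \int b \dd\nu .
\end{equation}
The last integral is finite, and it is positive because $\mu$ is not carried by a $k$-plane. Comparing \eqref{eq:scale} with Lemma~\ref{lem:covariance}, we obtain $\lambda \le C_1 M^{-2/q}$. This means that $M \le N$, and Proposition~\ref{prop:max} is proved. \qed

\subsection*{Derivation of the bound}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Split $\B_2$ into $C(n)$ Borel sets of diameter less than $1$. Passing to a subcollection can only decrease $J_q$, and so can only increase the integrand in \eqref{eq:exp}. It is therefore enough to show that
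\begin{equation}
\label{eq:piece}
\int e^{-2\lambda J_q(x,2)} \dd\mu(x) \le CN
\end{equation}
for finite collections whose centers lie in one of these sets. Indeed, \eqref{eq:exp} then follows, for large $C_0 \ge 2C_1$, by exhaustion and by summing over the sets.

If the centers lie in a $k$-plane, \eqref{eq:piece} follows from Example~\ref{ex:flat}. If not, note that $r_j \le 2$ and $|x_j| \le 2$ for all $j$. In particular, every index is visible from $(0,2)$. By \eqref{eq:large-scales}, \eqref{eq:weight} and Proposition~\ref{prop:max},
\[
\int e^{-2\lambda J_q(x,2)} \dd\mu \le \int w(x,2) \dd\mu \le 2^k e^{1/2} u(0,2) \le CN. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $N = \max(1, J^{q/(q+2)})$, so that $N^{-2/q} J \le N$. We use the inequality $1 \le e^{-t} + t$, then \eqref{eq:exp}, and then \eqref{eq:flatness} for the ball $\B_2$:
\[
\mu(\B_2) \le C_0 N + C_0 N^{-2/q} \int J_q(x,2) \dd\mu \le (1+2^k) C_0 N. \qedhere
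\]
\end{proof}

\section{Extensions of the theorem}
\label{ch:extensions}

\subsection*{Generalization to non-discrete measures}

Visibility was introduced only because atoms have infinite density. For measures of bounded density it can be dropped.

\begin{tw}
\label{th:density}
Let $\mu$ be a finite Borel measure on $\B_2$ such that
\[
\limsup_{r \to 0} \frac{\mu(\B_r(x))}{\omega_k r^k} \le 1 \qquad \text{for $\mu$-a.e. } x.
\]
Then \eqref{eq:exp} holds, possibly with a larger $C_0(n)$. Consequently, \eqref{eq:flatness} implies \eqref{eq:bound}.
\end{tw}

This applies to the $k$-dimensional Hausdorff measure restricted to a measurable set of finite measure, by the upper density theorem \cite[Th.~6.2]{Ma95}. For related statements see \cite[Sec.~5]{Mi18} and \cite{ENV25}.

\begin{proof}
The sets $E_\delta = \{x : \mu(\B_r(x)) \le 2\omega_k r^k \text{ for all } r \le 2\delta\}$ are closed, and they increase to a set of full measure as $\delta \downarrow 0$. As before, it suffices to prove \eqref{eq:piece} after restricting $\mu$ to a Borel subset of $E_\delta$ of diameter less than $1$, where $\delta \le 1$. The restricted measure satisfies $\mu(\B_r(y)) \le Cr^k$ for all $y \in \R^n$ and $r \le \delta$. If it is carried by a $k$-plane, covering by $C\delta^{-k}$ balls of radius $\delta$ gives $\mu(\B_2) \le C$.

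Otherwise, define $u$ by \eqref{eq:u} for all $(y,r)$. The numbers $\beta_q$ are bounded, so \eqref{eq:weight} holds at every point and we may differentiate under the integral. (Where $J_q(x,1) = \infty$, the weight vanishes for all $r$.) By \eqref{eq:layer},
\[
u(y,r) \le r^{-k} \int_0^\infty \mu(\B_{sr}(y))\, s e^{-s^2/2} \dd s \le C + r^{-k} e^{-\delta^2/2r^2} \mu(\B_2).
\]
The last term tends to $0$ as $r \to 0$. Hence either $\sup u \le C+1$, or $u$ attains its maximum $M$. In the latter case, rescale so that $M = u(0,1)$ and put $\sigma = w(\cdot,1)\mu/M$. Every unit ball has $\sigma$-measure at most $2$, so \eqref{eq:growth} holds, and the derivative test gives $M \le N$. In both cases $u \le CN$, and \eqref{eq:piece} follows by evaluating $u$ at $(0,2)$ in the original coordinates.
\end{proof}

\subsection*{Weakened assumptions}

Inequality \eqref{eq:exp} also contains the averaged version of the theorem from \cite[Sec.~5]{Mi18} and, for the measures considered here, the weak-type version from \cite{ENV25,ENV19}.

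\begin{cor}
Let $\mu$ be as in Theorem~\ref{th:exp} or Theorem~\ref{th:density}.
\begin{enumerate}
\item If $\mu$ is finite and $\int J_q(x,2) \dd\mu \le J \mu(\B_2)$, then $\mu(\B_2) \le C(n) \max(1,J^{q/2})$.
\item If $\mu(\{x : J_q(x,2) > J\}) \le \Gamma$, then $\mu(\B_2) \le C(n) \max(1,J^{q/2}) + \Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $N = \max(1,J^{q/2})$, so that $N^{-2/q} J \le 1$. In case (1), Jensen's inequality shows that the integral in \eqref{eq:exp} is at least $e^{-C_0}\mu(\B_2)$. In case (2), the integrand is at least $e^{-C_0}$ outside a set of measure at most $\Gamma$.
\end{proof}

\end{document}
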